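\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pipet}{\pi_1^{\mathrm{pro\acute{e}t}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Sets}{\mathrm{Sets}}
\newcommand{\Noohi}{\mathrm{Noohi}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bs}{\bar{s}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bx}{\bar{x}}
\newcommand{\thick}[1]{\overline{\overline{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}

\begin{document}

\title[A short proof of the pro-\'etale homotopy exact sequence]{A Short Proof of the Homotopy Exact Sequence for the Pro-\'Etale Fundamental Group}
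\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X \to S$ be a flat proper morphism of finite presentation with geometrically connected and geometrically reduced fibres. Lara proved that the sequence
\[
\pipet(X_{\bs}) \to \pipet(X) \to \pipet(S) \to 1
\]
is nearly exact when $S$ is connected and Nagata. We give a short proof of this theorem and of the infinite Stein factorization behind it, and we remove the Nagata hypothesis. For a geometric covering $Y$ of $X$, the relation of lying in the same connected component of a fibre is open and closed in $Y \times_S Y$. If $Y$ is trivial over one geometric fibre, this relation is the graph of a descent datum along $X \to S$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhatt and Scholze \cite{BS} attached a topological group $\pipet(X,\bx)$ to every connected, locally topologically noetherian scheme $X$ with a geometric point $\bx$. Its continuous actions on discrete sets classify the \emph{geometric coverings} of $X$, that is, the \'etale $X$-schemes satisfying the valuative criterion of properness. These form a category $\Cov_X$. The coverings that are quasi-compact over $X$ are the finite \'etale ones, but already a nodal cubic has connected coverings of infinite degree.

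\subsection*{The results}
Grothendieck's homotopy exact sequence \cite[Exp.~X, Cor.~1.4]{SGA1} was extended to $\pipet$ by Lara \cite[Thm.~3.1]{Lara}, who proved the following theorem for Nagata schemes $S$.

\begin{theorem*}[See Thm.~\ref{hes}]
Let $S$ be connected and locally noetherian, and let $f \colon X \to S$ be flat and proper, with geometrically connected and geometrically reduced fibres. For all geometric points $\bs$ of $S$ and $\bx$ of $X_{\bs}$, the sequence
\[
\pipet(X_{\bs},\bx) \to \pipet(X,\bx) \to \pipet(S,\bs) \to 1
\]
is nearly exact, and $\pipet(S,\bs)$ is the Noohi completion of the quotient of $\pipet(X,\bx)$ by the thick closure of the image of $\pipet(X_{\bs},\bx)$.
\end{theorem*}

The terminology is recalled in \S\ref{sec:overview}. We also prove, in the same generality, the geometric form of the result \cite[Thm.~3.5]{Lara}, which Lara calls the infinite Stein factorization.

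\begin{theorem*}[See Thm.~\ref{stein}]
For a connected $Y \in \Cov_X$, the morphism $Y \to S$ factors, uniquely up to unique isomorphism, as a morphism $Y \to T$ with geometrically connected fibres followed by a geometric covering $T \to S$.
\end{theorem*}

Nagata schemes are locally noetherian, so these statements contain those of \cite{Lara}. In \S\ref{sec:nonnoeth} we extend them to every base for which the groups are defined in \cite{BS}.

The difficulty is that $Y$ need not be quasi-compact over $S$, so the usual Stein factorization is not available. The proof in \cite{Lara}, the only earlier one known to us, reduces to a normal base by proper descent. It then passes to a w-strictly local pro-\'etale cover of that base, determines the topology on the non-discrete spaces of connected components which appear there, and builds from them a split covering with a descent datum.

We descend along $f$ itself. Let
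\[
R \subset Y \times_S Y
\]
be the set of pairs of points lying in the same connected component of a geometric fibre of $Y \to S$. The argument has three steps.
\begin{enumerate}
\item The set $R$ is open and closed. On a locally noetherian scheme this just means that $R$ is stable under specialization and generization, which can be checked over a discrete valuation ring.
\item Hence $R$ is a geometric covering of the \emph{connected} scheme $X \times_S X$, and it is controlled by a single fibre. If $Y$ is trivial over $X_{\bs}$, that fibre shows that $R$ is the graph of an isomorphism $Y \times_S X \simeq X \times_S Y$. Transitivity of $R$ is the cocycle condition, so $Y$ descends to $S$.
\item For general $Y$, the restriction of $R$ to the diagonal of $X \times_S X$ shows that $\pipet(X,\bx)$ acts on $\pi_0(Y_{\bs})$. The corresponding covering of $X$ descends by (2), and this gives $T$.
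\end{enumerate}
No normalization or pro-\'etale cover occurs, all schemes are locally noetherian, and all sets of components are discrete. Since the components we follow come with rational points, we need not study Galois actions on them. We use no result of \cite{Lara} or of its companion \cite{LaraI}; what we quote is listed in \S\ref{sec:overview}.

Several ingredients have earlier sources. For morphisms of finite presentation, the relation $R$ is the one whose quotient is the space of relative connected components of Laumon and Moret-Bailly \cite[(6.8)]{LMB} and Romagny \cite{Romagny}. Its openness in that setting goes back to \cite[IV$_3$, 15.6.5]{EGA} and rests on a constructibility theorem, which we avoid by proving openness and closedness together. Descent along $f$ is used for finite \'etale covers in \cite[Exp.~IX, \S 6]{SGA1}. Finally, the two lemmas of \S\ref{sec:prelim} are not new in substance. Versions for coverings appear in \cite[\S\S 3.2--3.3]{Lara}, and the idea of exploiting the properness of the irreducible components of $Y$ is taken from there. We include direct proofs of both.

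\subsection*{Conventions and notations}
\begin{itemize}
\item Connected spaces are non-empty, and \emph{clopen} means open and closed. Geometric points have values in algebraically closed fields.
\item A morphism is \emph{partially proper} if it is separated, locally of finite type, and satisfies the valuative criterion of properness for all valuation rings. This property is stable under composition and base change. A geometric covering of a locally noetherian scheme is quasi-separated, hence separated by the valuative criterion. So the geometric coverings are the partially proper \'etale morphisms.
\item For a topological group $G$, we write $G\text{-}\Sets$ for the category of discrete sets with a continuous $G$-action, and $F_G$ for its forgetful functor to sets.
\end{itemize}

\section{Overview of the results used}\label{sec:overview}

\subsection*{The pro-\'etale fundamental group}
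The \emph{Noohi completion} of a topological group $G$ is $G^{\Noohi} = \Aut(F_G)$, with the topology of pointwise convergence on all $G$-sets. One calls $G$ a \emph{Noohi group} if $G \to G^{\Noohi}$ is an isomorphism of topological groups. Such a group is Hausdorff, and its open subgroups form a neighbourhood basis of $1$.

\begin{fact}[{\cite[Thm.~7.2.5, Lm.~7.4.1]{BS}}]\label{galois}
Let $Z$ be a connected, locally topologically noetherian scheme with a geometric point $\bar z$. Then $\pipet(Z,\bar z)$ is a Noohi group, and $Y \mapsto Y_{\bar z}$ is an equivalence $\Cov_Z \simeq \pipet(Z,\bar z)\text{-}\Sets$.
\end{fact}

Thus a morphism of coverings is determined by its effect on one fibre, and it is an isomorphism if it is bijective there. Clopen subschemes of $Y$ correspond to stable subsets of $Y_{\bar z}$, and connected components correspond to orbits. Since $\bar z$ is arbitrary, a non-empty covering of $Z$ is surjective.

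We use the terminology of \cite{LaraI}. The \emph{thick closure} $\thick{H}$ of a subgroup $H \subset G$ is the intersection of the open subgroups containing $H$. It contains the closure $\overline{H}$. A sequence $G' \to G \to Q \to 1$ is \emph{nearly exact} if $G \to Q$ has dense image and its kernel is the thick closure of the image of $G'$.

\subsection*{Recollection of some classical facts}

\begin{fact}[{\cite[Thms.~10.2, 10.5]{Matsumura}}]\label{zariski}
Every local subring of a field $F$ is dominated by a valuation ring of $F$. For a ring map $A \to F$, let $\Zar(F/A)$ be the set of valuation rings of $F$ containing the image of $A$, with the topology generated by the sets $\{V : b \in V\}$ for $b \in F$. Then $\Zar(F/A)$ is quasi-compact.
\end{fact}

\begin{fact}[{\cite[Tag 0A3S]{Stacks}}]\label{hensel}
A connected scheme which is proper over a henselian local ring has connected special fibre.
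\end{fact}

\begin{fact}[{\cite[Tags 02W8, 02VN, 02KU]{Stacks}}]\label{descent}
Let $X \to S$ be faithfully flat and locally of finite presentation. A separated \'etale $X$-scheme with a descent datum relative to $X \to S$ descends to a separated \'etale $S$-scheme.
\end{fact}

\begin{fact}[{\cite[Tags 04KV, 0387, 054F, 01KE]{Stacks}}]\label{basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A connected scheme over a field $k$ is geometrically connected if it has a $k$-point, or if $k$ is algebraically closed.
\item For every specialization $z \leadsto z'$ in a locally noetherian scheme $Z$, there are a discrete valuation ring $A$ and a morphism $\Spec A \to Z$ sending the generic point to $z$ and the closed point to $z'$.
\item A morphism satisfies the existence part of the valuative criterion if and only if specializations lift along all of its base changes.
\end{enumerate}
\end{fact}

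\section{Homotopy exact sequence over a locally noetherian base}

\subsection{Statement of the main result and of the infinite Stein factorization}
Let $S$ be a connected locally noetherian scheme. Let $f \colon X \to S$ be flat, proper and of finite presentation, with geometrically connected and geometrically reduced fibres. For every connected $S$-scheme $B$, the scheme $X \times_S B$ is connected, because its projection to $B$ is closed and has connected fibres. In particular, $X$ and $X \times_S X$ are connected.

Fix geometric points $\bs$ of $S$ and $\bx$ of $X_{\bs}$, and put
\[
G = \pipet(X,\bx), \qquad Q = \pipet(S,\bs), \qquad H = \operatorname{im}\big(\pipet(X_{\bs},\bx) \to G\big).
\]
Let $\varphi \colon G \to Q$ be the map induced by $f$. For $T \in \Cov_S$ we write $T_X = T \times_S X$. The fibre of $T_X$ at $\bx$ is the set $T_{\bs}$, on which $G$ acts through $\varphi$.

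\begin{theorem}\label{hes}
The map $\varphi$ has dense image, and $\ker\varphi = \thick{H} = \overline{H}$. In particular, the sequence
\[
\pipet(X_{\bs},\bx) \to \pipet(X,\bx) \to \pipet(S,\bs) \to 1
\]
is nearly exact. The induced map $\big(G/\thick{H}\big)^{\Noohi} \to Q$ is an isomorphism of topological groups.
\end{theorem}

\begin{proof}[Proof that $\varphi$ has dense image]
Let $V \subset Q$ be an open subgroup, and let $T$ be the connected covering of $S$ with fibre $Q/V$. Then $T_X$ is connected, so $G$ acts transitively on $Q/V$. Hence $\varphi(G)$ meets every coset $qV$, and these cosets form a basis of the topology of $Q$.
\end{proof}

By density and continuity, every $G$-equivariant map between $Q$-sets is $Q$-equivariant. The remaining assertions will follow from the next theorem, proved in \S\ref{sec:proof}.

\begin{theorem}\label{stein}
For every connected $Y \in \Cov_X$, there are a connected $T \in \Cov_S$ and an $S$-morphism $g \colon Y \to T$ with geometrically connected fibres. If $(T_1,g_1)$ and $(T_2,g_2)$ are two such pairs, exactly one isomorphism $\psi \colon T_1 \to T_2$ in $\Cov_S$ satisfies $g_2 = \psi \circ g_1$.
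\end{theorem}

\begin{obs}\label{orbits}
Fact~\ref{galois}, applied to $X_{\bs}$, identifies $\pi_0(Y_{\bs})$ with the set of orbits $H \backslash Y_{\bx}$. If $(T,g)$ is as in Thm.~\ref{stein}, the fibres of $Y_{\bs} \to T_{\bs}$ are clopen and connected, so they are the connected components of $Y_{\bs}$. Hence the $G$-equivariant map $Y_{\bx} \to T_{\bs}$ induces a bijection $H \backslash Y_{\bx} \simeq T_{\bs}$.
\end{obs}

\begin{proposition}
Theorem~\ref{stein} implies Theorem~\ref{hes}.
\end{proposition}

\begin{proof}
Put $N = \ker\varphi$. Since $X_{\bs} \to S$ factors through $\bs$, we have $H \subset N$. Since $N$ is the intersection of the preimages of the open subgroups of $Q$, we get $\overline{H} \subset \thick{H} \subset N$.

Let $U \subset G$ be an open subgroup, and apply Thm.~\ref{stein} to the covering with fibre $G/U$. By Obs.~\ref{orbits}, we obtain a $Q$-set $T_{\bs}$ and a $G$-equivariant surjection
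\[
\rho \colon G/U \to T_{\bs}
\]
whose fibres are the $H$-orbits. For $n \in N$ we have $\rho(nU) = \rho(U)$, so $nU$ meets $H$. As $U$ is arbitrary, $n \in \overline{H}$. Thus $\overline{H} = \thick{H} = N$.

If $N$ acts trivially on $G/U$, then so does $H$, and $\rho$ is bijective. So every transitive $G/N$-set, and hence every $G/N$-set, comes from a $Q$-set. The functor $Q\text{-}\Sets \to (G/N)\text{-}\Sets$ is also fully faithful, by density. It is therefore an equivalence commuting with the forgetful functors, and it induces an isomorphism of topological groups $\Aut(F_{G/N}) \simeq \Aut(F_Q) = Q$.
\end{proof}

\subsection{Preliminary results on irreducible and connected components}\label{sec:prelim}

\begin{lemma}\label{proper}
An integral scheme $Z$ which is partially proper over a ring $A$ is proper over $A$.
\end{lemma}

\begin{proof}
By the valuative criterion, it suffices to show that $Z$ is quasi-compact. We use Zariski's compactness argument. Let $F$ be the function field of $Z$. For $V \in \Zar(F/A)$, the generic point $\Spec F \to Z$ extends uniquely to an $A$-morphism $\Spec V \to Z$. Let $c(V) \in Z$ be the image of the closed point.

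The map $c \colon \Zar(F/A) \to Z$ is surjective, because every local ring of $Z$ is dominated by a valuation ring of $F$. It is continuous: the preimage of a non-empty affine open $\Spec B$ is $\{V : B \subset V\}$, which is open since $B$ is a finitely generated $A$-algebra. So $Z$ is quasi-compact by Fact~\ref{zariski}.
\end{proof}

\begin{lemma}\label{dvr}
Let $A$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$. Let $W$ be a connected scheme, flat and partially proper over $A$, with $W_k$ reduced. Then $W_k$ and $W_K$ are connected.
\end{lemma}

\begin{proof}
\emph{The special fibre.} Each irreducible component $Z$ of $W$, with its reduced structure, is proper over $A$ by Lm.~\ref{proper}. So $Z_k$ is connected by Fact~\ref{hensel}. If two components $Z$ and $Z'$ meet, then so do $Z_k$ and $Z'_k$, because $Z \cap Z'$ has closed image in $\Spec A$. Now $W$ is connected and its irreducible components form a locally finite family, so any two are joined by a finite chain of components in which consecutive members meet. Hence $W_k = \bigcup_Z Z_k$ is connected.

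\emph{The generic fibre} (this is the standard argument, cf.\ \cite[Tag 055J]{Stacks}). By flatness $W_K$ is non-empty. Let $e \in \Gamma(W_K,\calO)$ be an idempotent, let $t$ be a uniformizer, and let $\Spec B \subset W$ be an affine open, so that $B \subset B[1/t]$. Take the least $n \geq 0$ such that $b = t^n e$ lies in $B$. If $n > 0$, then $b^2 = t^n b \in tB$. As $B/tB$ is reduced, this gives $b \in tB$, contradicting minimality. So $e \in B$. These local extensions of $e$ are unique, so they glue to an idempotent on $W$. Hence $e$ is $0$ or $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{stein}}\label{sec:proof}
Let $Y \in \Cov_X$, not necessarily connected. The morphism $Y \to S$ is flat and partially proper, with geometrically reduced fibres.

For a field $k$, a point $\Spec k \to Y \times_S Y$ consists of a $k$-point of $S$ and two $k$-points $a,b$ of $Y_k = Y \times_S \Spec k$. Write $a \sim b$ if they lie in the same connected component of $Y_k$. By Fact~\ref{basic}(a), this condition is unchanged by extending $k$, so it depends only on the underlying point of $Y \times_S Y$. Let
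\[
R \subset Y \times_S Y
\]
be the set of points at which it holds.

\begin{proposition}\label{clopen}
The subset $R$ is clopen.
\end{proposition}

\begin{proof}
Let $z \leadsto z'$ be a specialization in $Y \times_S Y$. Choose $\Spec A \to Y \times_S Y$ as in Fact~\ref{basic}(b), and replace $A$ by its completion. Let $K$ and $k$ be its fraction field and residue field. We obtain two sections $a,b$ of $Y_A = Y \times_S \Spec A$ over $A$. The connected components of $Y_A$ are clopen, and each has connected generic and special fibre by Lm.~\ref{dvr}. Therefore
\[
a_K \sim b_K \iff a,b \text{ lie in the same connected component of } Y_A \iff a_k \sim b_k.
\]
That is, $z \in R$ if and only if $z' \in R$. So $R$ and its complement are unions of irreducible components of $Y \times_S Y$. These components form a locally finite family, so both sets are closed.
\end{proof}

We regard $R$ as an open subscheme. It is an equivalence relation on $Y(B)$ for every scheme $B$, since factoring through an open subscheme can be tested on field-valued points. Moreover, $Y \times_S Y$ is a geometric covering of the connected scheme $X \times_S X$, and by Prop.~\ref{clopen} so is $R$. By Fact~\ref{basic}(a) and the identification $\pi_0(Y_{\bs}) = H \backslash Y_{\bx}$, its fibre at $(\bx,\bx)$ is
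\begin{equation}\label{fibre}
R_{(\bx,\bx)} = \{(y,y') \in Y_{\bx} \times Y_{\bx} : Hy = Hy'\}.
\end{equation}

\begin{proposition}\label{descends}
If $H$ acts trivially on $Y_{\bx}$, then $Y \simeq T_X$ for some $T \in \Cov_S$.
\end{proposition}

\begin{proof}
The two projections
\[
Y \times_S X \longleftarrow R \longrightarrow X \times_S Y
\]
are morphisms of geometric coverings of $X \times_S X$. By \eqref{fibre}, the fibre $R_{(\bx,\bx)}$ is the diagonal of $Y_{\bx} \times Y_{\bx}$. So both projections are bijective over $(\bx,\bx)$, and hence are isomorphisms. Thus $R$ is the graph of an isomorphism $\theta \colon Y \times_S X \to X \times_S Y$ over $X \times_S X$.

Explicitly, let $x,x' \in X(B)$ have the same image in $S(B)$. Then $\theta$ carries a lift $y \in Y(B)$ of $x$ to the unique lift $y'$ of $x'$ with $(y,y') \in R(B)$. Since $R$ is transitive, carrying $y$ from $x$ to $x'$ and then to a third point $x''$ gives the same result as carrying it directly to $x''$. This is the cocycle condition. By Fact~\ref{descent}, we have $Y \simeq T_X$ for a separated \'etale $S$-scheme $T$.

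It remains to check the existence part of the valuative criterion for $T \to S$, for which we use Fact~\ref{basic}(c). After any base change on $S$, the map $Y \to T$ is surjective and specializations lift along $Y \to S$. Hence they lift along $T \to S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stein}]
\emph{Existence.} Let $Y$ be connected. The pullback of $R$ along the diagonal $X \to X \times_S X$ is a clopen subscheme of $Y \times_X Y$. So its fibre \eqref{fibre} is stable under the diagonal action of $G$. In other words, $G$ permutes the $H$-orbits in $Y_{\bx}$. The quotient $H \backslash Y_{\bx}$ is thus a transitive $G$-set on which $H$ acts trivially. By Prop.~\ref{descends}, the corresponding connected covering of $X$ is $T_X$ for some $T \in \Cov_S$.

The quotient map $Y_{\bx} \to H \backslash Y_{\bx}$ defines a morphism $Y \to T_X$ in $\Cov_X$. This morphism is itself a non-empty geometric covering of the connected scheme $T_X$, so it is surjective. Hence the composite $g \colon Y \to T_X \to T$ is surjective, and $T$ is connected.

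Since $T \to S$ is \'etale and separated, $Y \times_T Y$ is clopen in $Y \times_S Y$. By construction its fibre at $(\bx,\bx)$ is \eqref{fibre}. Therefore
\[
Y \times_T Y = R.
\]
Let $\bt \colon \Spec \Omega \to T$ be a geometric point. The fibre $Y_{\bt}$ is a non-empty clopen subscheme of $Y_\Omega$, and the last equality says that all of its $\Omega$-points lie in one connected component. Every component has an $\Omega$-point, so $Y_{\bt}$ is connected.

\emph{Uniqueness.} By Obs.~\ref{orbits}, there is a unique bijection $(T_1)_{\bs} \to (T_2)_{\bs}$ compatible with the surjections from $Y_{\bx}$. It is $G$-equivariant, hence $Q$-equivariant, so it comes from a unique isomorphism $\psi \colon T_1 \to T_2$. The morphisms $Y \to (T_2)_X$ defined by $g_2$ and $\psi \circ g_1$ agree on the fibre at $\bx$, so they are equal.
\end{proof}

This completes the proofs of Thms.~\ref{hes} and~\ref{stein}.

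\subsection{A remark on non-noetherian bases}\label{sec:nonnoeth}
The following complement is not needed for the theorems of \cite{Lara}. It uses three further facts.
\begin{enumerate}[label=(\roman*)]
\item A finitely generated algebra over a ring with noetherian spectrum has noetherian spectrum \cite[\S 2]{OP}.
\item A scheme smooth over a normal ring is normal \cite[Tag 033C]{Stacks}.
\item Let $W \to S'$ be flat and locally of finite presentation. An open subscheme of $W$ which is schematically dense in every fibre is schematically dense after every base change on $S'$ \cite[IV$_3$, 11.10.10]{EGA}.
\end{enumerate}

\begin{proposition}
Theorems~\ref{hes} and~\ref{stein} hold for every connected, locally topologically noetherian scheme $S$.
\end{proposition}

\begin{proof}
By (i), schemes locally of finite type over $S$ are locally topologically noetherian. So they are quasi-separated, and their irreducible components form a locally finite family. The only step to be changed is the use of a discrete valuation ring in Prop.~\ref{clopen}.

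Given $z \leadsto z'$, let $K$ be an algebraic closure of $\kappa(z)$, and let $A$ be a valuation ring of $K$ dominating the local ring of $\overline{\{z\}}$ at $z'$. Monic polynomials over $A$ split into linear factors, so $A$ is henselian. By flatness, the generic points of $Y_A$ lie in $Y_K$, so each affine open of $Y_A$ contains only finitely many of them. Thus the irreducible components of $Y_A$ form a locally finite family, and its connected components are clopen.

It remains to prove the conclusion of Lm.~\ref{dvr} for a connected component $W$ of $Y_A$. The argument for the special fibre is unchanged. For the generic fibre, we must show that for an affine open $\Spec B \subset W$, every idempotent $e \in B \otimes_A K$ lies in $B$. Write $e = b/t$ with $b \in B$ and $0 \neq t \in A$. Let $U \subset \Spec B$ be the smooth locus over $A$. It is schematically dense in every fibre, since the fibres are geometrically reduced. For $u \in U$, the ring $\calO_{U,u}$ is a domain by (ii), and $b(b-t) = 0$, so $b \in t\calO_{U,u}$. Hence $b$ vanishes on $U \otimes_A A/tA$. By (iii) it vanishes in $B/tB$, and so $e \in B$.
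\end{proof}

\end{document}
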